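\documentclass[a4paper]{llncs}
\usepackage{fullpage,amsmath,amssymb,tikz}
\newtheorem{observation}{Observation}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{A Simpler Way to Morph a Tree on a Smaller Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Barrera-Cruz et al.\ proved that any two order-preserving straight-line planar drawings of an $n$-node tree on a $W\times H$ grid are joined by a planar morph with $O(n)$ steps, on a grid whose sides are longer by a factor of $O(D^3n)$, where $D=\max\{W,H\}$. We give a short, self-contained proof of their theorem. It keeps each subtree in a cone spanned by two integer vectors and moves it by just two kinds of steps. The proof also lowers the factor to $8nWH\in O(D^2n)$.
\end{abstract}

\section{Introduction}\label{se:introduction}

A \emph{morph} deforms one drawing of a graph continuously into another. For straight-line planar drawings, one asks that no crossing ever appears and that the motion splits into few \emph{steps}, each of which interpolates linearly between two drawings. The existence of planar morphs goes back to Cairns~\cite{cairns} and Thomassen~\cite{thomassen}. Alamdari et al.~\cite{alamdari} showed that $O(n)$ steps are enough for $n$-vertex graphs, and that even paths may need $\Omega(n)$ steps.

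These general constructions can bring vertices extremely close together. Barrera-Cruz, Borrazzo, Da Lozzo, Di Battista, Frati, Patrignani, and Roselli~\cite[Theorem~3]{source} avoided this for trees. Given two order-preserving straight-line planar grid drawings of width at most $W$ and height at most $H$, they construct an $O(n)$-step planar morph in which every step ends in a grid drawing of width $O(D^3n\cdot W)$ and height $O(D^3n\cdot H)$, where $D=\max\{W,H\}$. Their proof maintains three nested boxes around each unprocessed node and a circular sector around each unprocessed edge. It fixes their sizes through a system of trigonometric inequalities, and it routes subtrees by a case analysis involving four regions and two buffer strips.

We know of no other proof of that theorem. Later results on small grids relax the model: Arseneva, Gangopadhyay, and Istomina~\cite{agi} morph trees in $O(\sqrt n\log n)$ steps by leaving the plane, while Biedl, Lubiw, and Spalding-Jamieson~\cite{bls} morph connected planar graphs on an $O(n)\times O(n)$ grid by letting edges bend.

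In this paper we prove the theorem by a simpler argument, which also saves a factor of at least $D$ in both width and height. We fix one drawing of the tree in which the nodes lie on parallel lines according to their depth and are seen from the origin in preorder. A linear map puts any subtree of this drawing into any cone spanned by two integer vectors, however thin, with no rounding. One kind of step moves the contents of a cone into the neighboring cone; it is planar because of the angular order. The other kind slides the contents of a cone along an edge; it is planar because of the parallel lines.

Several ingredients come from earlier work. From~\cite{source} we keep the plan of scaling both inputs and collapsing them bottom-up to a common drawing, as well as the distance estimate of Lemma~\ref{le:distance}. Our fixed drawing is an affine image of their canonical drawing, and the determinant in Section~\ref{sse:gather} generalizes the one in their Pinwheel Lemma. Grid-preserving linear maps replace rotations in~\cite{agi}. Primitive vectors and disjoint angular ranges for subtrees are standard in monotone tree drawing~\cite{monotone,kssw}. Our contribution is the placement of subtrees in cones so that merging and sliding each take a single step.

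Section~\ref{se:preliminaries} fixes the terminology and proves two elementary facts, Section~\ref{se:general} proves the theorem, and Section~\ref{se:conclusions} lists some questions.

\section{Preliminaries}\label{se:preliminaries}

We work in the model of~\cite{source}.

\paragraph{Trees.} A tree is \emph{ordered} if it comes with a cyclic order of the edges around each node. We root an ordered tree $T$ at a node $r$ of degree one. For $v\neq r$, let $p(v)$ be the parent of $v$, and list the children of $v$ in the given cyclic order, starting after $p(v)$. These lists determine the \emph{preorder} of $T$. We write $T_v$ for the subtree formed by $v$ and its descendants. For $u\neq r$, the \emph{branch} $B_u$ consists of $T_u$ and the edge $(p(u),u)$; we call it a branch \emph{at} $p(u)$.

\paragraph{Tree drawings.} A \emph{drawing} maps nodes to points and edges to straight-line segments. It is \emph{planar} if the points are distinct and edges meet only at common end-nodes. It is \emph{order-preserving} if the given cyclic orders are realized counter-clockwise. In a \emph{grid drawing} $\Gamma$ all nodes lie in $\mathbb Z^2$; its \emph{width} $w(\Gamma)$ and \emph{height} $h(\Gamma)$ count the grid columns and rows that it spans.

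\paragraph{Morphs.} The \emph{step} $\langle\Delta,\Delta'\rangle$ is the family of drawings $(1-t)\Delta+t\Delta'$ with $t\in[0,1]$. It is \emph{planar} if all these drawings are. A \emph{planar morph} $\mathcal M=\langle\Delta_0,\dots,\Delta_k\rangle$ is a sequence of $k$ planar steps $\langle\Delta_{j-1},\Delta_j\rangle$. We require every $\Delta_j$ to be a grid drawing, and we set $w(\mathcal M)=\max_j w(\Delta_j)$ and $h(\mathcal M)=\max_j h(\Delta_j)$.

\paragraph{Distances.} Given positive integers $W$ and $H$, we measure all distances in the norm
\[
\|(x,y)\|=\max\{|x|/W,\ |y|/H\}.
\]
Note that $|\det(a,b)|\le 2WH\,\|a\|\,\|b\|$ for any two vectors $a$ and $b$.

\begin{lemma}\label{le:distance}
In a planar grid drawing of width at most $W$ and height at most $H$, any two disjoint objects (nodes or edges) are at distance at least $1/(2WH)$.
\end{lemma}

\begin{proof}
The distance between two disjoint, possibly degenerate, segments in the plane is attained at an end-point $P$ of one of them. Let $Z$ be a point of the other one that is closest to $P$. If $Z$ is an end-point too, then $P-Z$ is a non-zero integer vector, so its norm is at least $1/\max\{W,H\}$. Otherwise, $Z$ is interior to an edge $QR$, and $P$ is not collinear with $QR$, as $Q$ or $R$ would then be closer. Since $\|R-Q\|\le1$, integrality gives
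\[
1\le|\det(R-Q,P-Q)|=|\det(R-Q,P-Z)|\le 2WH\,\|P-Z\|,
\]
as required.\qed
\end{proof}

A drawing of a rooted ordered tree is \emph{layered} if, for some $\lambda_0<\lambda_1<\cdots$, the nodes of depth $k$ lie on the line $x+y=\lambda_k$, with $y$-coordinates that strictly increase in preorder.

\begin{lemma}\label{le:layered}
Every layered drawing is planar.
\end{lemma}

\begin{proof}
The nodes are at distinct points, and the interior of each edge lies strictly between two consecutive lines. If $u$ precedes $u'$ on a line, then $p(u)$ equals or precedes $p(u')$ on the previous line. Hence two edges between the same two lines meet at most in a common parent.\qed
\end{proof}

\section{Planar Morphs of Tree Drawings}\label{se:general}

This section establishes the following result. Since $WH\le D^2$, it implies~\cite[Theorem~3]{source}.

\begin{theorem}\label{th:main}
Suppose that $\Gamma_0$ and $\Gamma_1$ are order-preserving straight-line planar grid drawings of an $n$-node ordered tree $T$, both of width at most $W$ and height at most $H$. Then they are joined by a planar morph $\mathcal M$ with fewer than $18n$ steps such that $w(\mathcal M)\le 8nWH\cdot W$ and $h(\mathcal M)\le 8nWH\cdot H$.
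\end{theorem}

A translation suffices if $n=1$, so let $n\ge2$. Fix $\Gamma\in\{\Gamma_0,\Gamma_1\}$, let $S=8nWH$, and let $P_v$ be the position of a node $v$ in the scaled drawing $S\Gamma$. By Lemma~\ref{le:distance},
\begin{equation}\label{eq:far}
\text{any two disjoint objects of $S\Gamma$ are at distance at least $4n$.}
\end{equation}

\paragraph{Packed branches.} For a node $z\ne r$, let $d(z)$ be its depth and let $i(z)\in\{1,\dots,n-1\}$ be its preorder number, where $d(r)=i(r)=0$. Define
\[
q(z)=\bigl(n+d(z)-i(z),\ i(z)\bigr).
\]
These points have two properties.
\begin{description}
\item[(Q1)] The coordinates of $q(z)$ are positive integers, and their sum is $n+d(z)<2n$.
\item[(Q2)] The vector $q(z)$ turns strictly counter-clockwise as $z$ advances in preorder.
\end{description}
The first is immediate. For the second, note that from one node to the next $i$ grows by one and $d$ grows by at most one. Thus the second coordinate increases and the first does not.

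A \emph{frame} is a pair $F=(a,b)$ of vectors of norm at most $1$ with $\det(a,b)>0$. We identify it with the linear map $(x,y)\mapsto xa+yb$. Its \emph{cone} is the open set $C(F)=\{xa+yb: x,y>0\}$.

\begin{definition}
A branch $B_u$ at a node $v$ is \emph{packed in} a frame $F$ if $v$ lies at $P_v$ and every node $z$ of $T_u$ lies at $P_v+Fq(z)$.
\end{definition}

\begin{observation}\label{obs:packed}
Suppose that some branches at $v$ are packed in the same frame $F$. Then the drawing of their union is planar. Each of its points other than $P_v$ lies in $P_v+C(F)$, at distance less than $2n$ from $P_v$.
\end{observation}

\begin{proof}
Root the union at $v$, place $v$ at the origin, and place every other node $z$ at $q(z)$. This drawing is layered, hence planar, and the packed drawing is its image under an invertible affine map. The second claim follows from (Q1) and convexity.\qed
\end{proof}

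\paragraph{The frame of a node.} Let $\mathcal A$ be the finite set of integer vectors that have coprime coordinates and norm at most $1$. Its members have distinct directions. It contains the four \emph{axis vectors} $(\pm1,0)$ and $(0,\pm1)$, and it contains both directions of every edge of $\Gamma$.

For $u\ne r$, let $a_u\in\mathcal A$ point in the direction from $P_{p(u)}$ to $P_u$, and let $a_r=(1,0)$. For every node $u$, let $b_u$ be the member of $\mathcal A$ that comes next after $a_u$ counter-clockwise, and set $F_u=(a_u,b_u)$. Because of the axis vectors, the angle from $a_u$ to $b_u$ is at most $\pi/2$, so $F_u$ is a frame. Since $a_u$ and $b_u$ are consecutive, and since $a_u\neq a_{u'}$ for distinct siblings $u$ and $u'$,
\begin{equation}\label{eq:cones}
\text{$C(F_u)$ contains no vector of $\mathcal A$, and distinct siblings have disjoint cones.}
\end{equation}

\paragraph{The algorithm.} Let $K$ be a subtree of $T$ that contains $r$. A branch $B_u$ is \emph{pendant} if $u\notin K$ and $p(u)\in K$; thus every edge of $T$ belongs to $K$ or to exactly one pendant branch. Let $\Delta_K$ be the grid drawing in which every node $v$ of $K$ lies at $P_v$ and every pendant branch $B_u$ is packed in its own frame $F_u$. In particular, $\Delta_T=S\Gamma$.

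We shrink $K$ one node at a time. Assume that $\Delta_K$ is planar, and let $v$ be a node of $K$ with no child in $K$. Let $k_v$ be the number of children of $v$ in $T$. Let $\Delta'$ be the drawing obtained from $\Delta_K$ by packing all the branches at $v$ in the single frame $F_v$. Sections~\ref{sse:gather} and~\ref{sse:slide} prove the following lemmas.

\begin{lemma}[Gather]\label{le:gather}
There is a planar morph from $\Delta_K$ to $\Delta'$ with at most $2k_v+6$ steps, in which every moving node stays at distance less than $2n$ from $P_v$.
\end{lemma}

\begin{lemma}[Slide]\label{le:slide}
If $v\ne r$, then the step $\langle\Delta',\Delta_{K-v}\rangle$ is planar.
\end{lemma}

Theorem~\ref{th:main} follows from them. Begin with the step $\langle\Gamma,\Delta_T\rangle$, which is planar because it only scales $\Gamma$. Apply the two lemmas to the nodes $v\neq r$, children before parents, until $K=\{r\}$. Then apply Lemma~\ref{le:gather} to $r$. The number of steps is at most
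\[
1+\sum_v(2k_v+6)+(n-1)=9n-2.
\]
Now the whole tree is one branch packed in $F_r$. Neither $F_r$ nor $q$ depends on the choice of $\Gamma$, so the drawings reached from $\Gamma_0$ and from $\Gamma_1$ differ by a translation. Let $\mathcal M$ consist of the morph for $\Gamma_0$, this translation, and the reversed morph for $\Gamma_1$. It has at most $18n-3$ steps.

In the morph for $\Gamma$, after the scaling step, each node is at distance less than $2n$ from some point $P_v$. Hence any two $x$-coordinates in a drawing differ by less than $S(W-1)+4nW\le SW$. This gives $w(\mathcal M)\le SW$, and $h(\mathcal M)\le SH$ follows in the same way.

\subsection{Proof of Lemma~\ref{le:gather}}\label{sse:gather}

Take $P_v$ as the origin. Consider the subset of $\mathcal A$ formed by the axis vectors, by $-a_v$, $a_v$, and $b_v$, and by $a_u$ and $b_u$ for all children $u$ of $v$. List its $m\le 2k_v+7$ members counter-clockwise as $c_0,\dots,c_{m-1}$, starting from $c_0=-a_v$, and put $c_m=c_0$. If $v\ne r$, then $c_0$ points along the edge from $v$ to its parent.

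For $j=1,\dots,m$, the pair $G_j=(c_{j-1},c_j)$ is a frame of angle at most $\pi/2$. Vectors of the list that are consecutive in $\mathcal A$ are consecutive in the list. Hence the frame of each child of $v$ is some $G_j$, and $F_v=G_s$ for some $s$. The morph sweeps towards $G_s$ from both sides:
\begin{itemize}
\item for $j=1,\dots,s-1$, one step repacks in $G_{j+1}$ all the branches at $v$ that are currently packed in $G_j$;
\item for $j=m-1,\dots,s$, one step repacks in $G_j$ all the branches at $v$ that are currently packed in $G_{j+1}$.
\end{itemize}
These $m-1$ steps produce grid drawings and end in $\Delta'$. Before each step the following holds:
\begin{equation}\label{eq:order}
\text{in the order of the children of $v$, the indices of the branches' frames are non-decreasing.}
\end{equation}
Initially this is true because $\Gamma$ is order-preserving or, if $v=r$, because there is only one child. Moving the entire contents of a frame to an adjacent index preserves it.

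Consider a step from $G_j=(a,b)$ to $G_{j+1}=(b,c)$ that starts from a planar drawing. We check the moving branches against three groups of edges.

\paragraph{The moving branches themselves.} At time $t$ they are packed in the pair $\bigl((1-t)a+tb,\ (1-t)b+tc\bigr)$. This pair is a frame. Indeed, its vectors have norm at most $1$, and its determinant is
\[
(1-t)^2\det(a,b)+t(1-t)\det(a,c)+t^2\det(b,c)>0,
\]
where $\det(a,c)\ge0$ because the angle from $a$ to $c$ is at most $\pi$. By Observation~\ref{obs:packed}, the union of the moving branches stays planar and at distance less than $2n$ from $P_v$.

\paragraph{The other branches at $v$ and the edge to $p(v)$.} By~\eqref{eq:order}, the moving nodes precede in preorder all the nodes already packed in $G_{j+1}$ (we do not count $v$). Since $G_{j+1}$ preserves orientation, (Q2) gives a ray $\rho$ from the origin into $C(G_{j+1})$ that has the final positions of the moving nodes strictly on its clockwise side, and the nodes already there strictly on its other side.

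The open wedge from $a$ counter-clockwise to $\rho$ has angle less than $\pi$, so it is convex. It contains the initial and the final position of every moving node. Hence it contains the moving branches, except for the point $P_v$, throughout the step. By the choice of $\rho$, the wedge misses the branches already in $G_{j+1}$. It also misses every cone $C(G_l)$ with $l\ne j,j+1$. Finally, the only vector of the list in it is $c_j\neq c_0$, so it misses the edge to $p(v)$, if there is one.

\paragraph{The remaining edges.} Each of them is an edge of $K$ not incident to $v$, or belongs to a pendant branch at a node other than $v$. By~\eqref{eq:far} and Observation~\ref{obs:packed}, it is at distance more than $2n$ from $P_v$, so the moving branches do not reach it.

\smallskip
Thus the step is planar. A step from $G_{j+1}$ to $G_j$ is symmetric: it runs through the same frames in reverse, the moving nodes follow those already in $G_j$ in preorder, and the wedge extends from a ray $\rho$ in $C(G_j)$ counter-clockwise to $c$.\qed

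\subsection{Proof of Lemma~\ref{le:slide}}\label{sse:slide}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.45,dot/.style={circle,fill,inner sep=1.3pt}]
\draw[->,dotted] (0,0)--(23,0) node[right]{$a_v$};
\draw[->,dotted] (0,0)--(0,7) node[left]{$b_v$};
\begin{scope}[gray,shift={(14,0)}]
\draw[thick] (-14,0)--(0,0)--(7,2)--(7,3) (7,2)--(6,4) (0,0)--(4,5)--(4,6);
\foreach \x/\y in {0/0,7/2,7/3,6/4,4/5,4/6} \node[dot] at (\x,\y) {};
\node[below] at (0,-0.1) {$v$};
\end{scope}
\draw[thick] (0,0)--(7,1)--(7,2)--(7,3) (7,2)--(6,4) (7,1)--(4,5)--(4,6);
\foreach \x/\y in {0/0,7/1,7/2,7/3,6/4,4/5,4/6} \node[dot] at (\x,\y) {};
\node[below] at (0,-0.1) {$w$};
\node[right] at (7.1,1) {$v$};
\draw[->] (14,4)--(10,4);
\end{tikzpicture}
\caption{The branch $B_v$ before (gray) and after (black) the slide, in the coordinates given by $F_v$. Here $n=7$ and $w=r$.}
\label{fig:slide}
\end{figure}

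Let $w=p(v)$; see Fig.~\ref{fig:slide}. Only the nodes of $T_v$ move. The drawing $\Delta'$ is planar by Lemma~\ref{le:gather}, so fix a time $t\in(0,1]$. In coordinates with origin $P_w$ and basis $a_v,b_v$, we have $P_v=(\lambda,0)$ for some $\lambda>0$. Let $\mu=(1-t)\lambda$. At time $t$, the node $w$, the node $v$, and each proper descendant $z$ of $v$ lie respectively at
\begin{equation}\label{eq:slide}
(0,0),\qquad (\mu,0)+t\,q(v),\qquad (\mu,0)+q(z).
\end{equation}
Again there are three groups of edges to check.

\paragraph{The branch $B_v$ itself.} The coordinate sums in~\eqref{eq:slide} are
\[
0\ <\ \mu+t\,(n+d(v))\ <\ \mu+n+d(z),
\]
and the second coordinate of $z$ is $i(z)$. So the drawing of $B_v$, rooted at $w$, is layered in these coordinates. It is planar by Lemma~\ref{le:layered}.

\paragraph{The other edges of $K$ at $w$ and the pendant branches at $w$.} By (Q1) and~\eqref{eq:slide}, all nodes of $T_v$ have positive coordinates. Hence $B_v$, except for the point $P_w$, lies in $P_w+C(F_v)$. By~\eqref{eq:cones} and Observation~\ref{obs:packed}, none of these edges and branches enters that cone.

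\paragraph{The remaining edges.} The point with coordinates $(\mu,0)$ lies on the segment $\sigma=P_wP_v$. By (Q1), \eqref{eq:slide}, and convexity, every point of $B_v$ is at distance less than $2n$ from $\sigma$. Each remaining edge is an edge of $K$ incident to neither $v$ nor $w$, or belongs to a pendant branch at a node other than $v$ and $w$. By~\eqref{eq:far} and Observation~\ref{obs:packed}, it is at distance more than $2n$ from $\sigma$, so it does not meet $B_v$.\qed

\section{Conclusions and Open Problems}\label{se:conclusions}

Two operations on packed branches suffice to morph between grid drawings of a tree, with fewer than $18n$ steps and with the sides of the grid enlarged by a factor of at most $8nWH$. This factor is the product of two costs: a packed branch has radius $O(n)$, and disjoint objects of the input are only known to be $\Omega(1/(WH))$ apart.

Can either cost be avoided? A constant factor would settle, for trees, the question in~\cite{bls} of whether straight-line drawings on an $O(n)\times O(n)$ grid can be morphed on such a grid. Does a similar packing exist for the parts of an outerplanar graph, which may be attached to the rest at two vertices rather than one?

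\end{document}
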